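\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\cpbar}{\overline{\mathbb{CP}}{}^2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Niemeier lattices and the denominators of Donaldson invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scaduto proved that $+1$ surgeries on the torus knots $T_{2,11}$ and $T_{4,5}$ bound different nonempty sets of Niemeier lattices. We give a short proof which uses only rational Donaldson invariants of closed 4-manifolds. If the first surgery bounded the lattice $A_{24}$, then two integers would differ by an odd multiple of $12\cdot\frac38$.
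\end{abstract}

\section{Introduction}\label{sec:intro}

All 4-manifolds and surfaces below are smooth, compact, connected and oriented. If the boundary of a 4-manifold $X$ is empty or an integer homology sphere, the intersection pairing makes $L_X=H_2(X;\Z)/\mathrm{Tor}$ a unimodular lattice. Let $\mathscr{N}_{24}$ be the set of \emph{Niemeier lattices}, the even positive definite unimodular lattices of rank 24. For a homology sphere $Y$, let $\mathscr{E}_{24}(Y)$ consist of those $L\in\mathscr{N}_{24}$ such that $L\oplus\langle 1\rangle^n\cong L_X$ for some $n\geqslant 0$ and some $X$ with boundary $Y$ and no 2-torsion in its homology. We denote $+1$ surgery on a knot $K$ by $S^3_1(K)$, and the positive torus knots by $T_{p,q}$. Our aim is a short proof of the following.

\begin{theorem}[Scaduto {\cite[Thm.~1.1]{niemeier}}]\label{thm:main}
The subsets $\mathscr{E}_{24}(S^3_1(T_{2,11}))$ and $\mathscr{E}_{24}(S^3_1(T_{4,5}))$ of $\mathscr{N}_{24}$ are nonempty and different. The first contains $D_{24}$ but not $A_{24}$, and the second contains $A_{24}$.
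\end{theorem}

As in \cite{niemeier}, this comes from a statement about closed manifolds. Consider closed 4-manifolds $W$ without 2-torsion in their homology, together with embedded surfaces $\Sigma\subset W$ such that $\Sigma\cdot\Sigma=-1$ and $\Sigma^\perp\cong L\oplus\langle 1\rangle^n$ for some $n\geqslant 0$. The least genus of such a surface is the \emph{geometric 4-genus} $g_4(L)$. A 4-manifold bounded by $S^3_1(K)$ can be closed up with the orientation-reversed trace of the surgery.\footnote{The same gluing and Donaldson's theorem \cite{don} show that a negative definite 4-manifold bounded by $S^3_1(K)$ has diagonal form. So nothing is lost by considering only positive definite lattices.} The second homology of the latter is generated by a surface of square $-1$ whose genus is the slice genus $g_4(K)$. Hence
\begin{equation}\label{eq:slice}
L\in\mathscr{E}_{24}(S^3_1(K))\quad\Longrightarrow\quad g_4(L)\leqslant g_4(K).
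\end{equation}

\begin{theorem}[Scaduto {\cite[Thm.~1.2]{niemeier}}]\label{thm:g4}
The lattices $D_{24}$ and $A_{24}$ have geometric 4-genus $5$ and $6$, respectively.
\end{theorem}

The proof in \cite{niemeier}, the only one we know of, rests on a version of Fr\o yshov's inequality \cite{froyshov} with coefficients in $\Z/8$, and on the integral structure of the instanton Floer ring of a surface times a circle. Both are developed in \cite{forms}. The inequality is applied after computing a nilpotency degree in that ring modulo 8 and listing the vectors of norm 2 and 4 in $A_{24}$. The bound for $D_{24}$ comes from a separate mod 2 inequality, or from Heegaard Floer theory.

We use none of these inequalities, and no Floer homology with integer or finite coefficients. Instead we evaluate one Donaldson invariant of $\overline{W}\#\cpbar$ for two metrics. The first value is an integer by the blow-up formula. The second is an integer by one of Mu\~noz's relations \cite{munoz}, taken in characteristic zero. For $A_{24}$ and a surface of genus 5, the metrics are separated by twelve walls, each contributing the same odd multiple of $\frac38$, which is absurd. For $D_{24}$ and genus 4 the same calculation gives one wall, contributing an odd multiple of $\frac32$. Integral Floer theory is replaced by Lemma \ref{lem:int}, a formal consequence of the blow-up formula, and the twelve walls are found by looking at parities of coordinates.

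Several of the ideas are borrowed. Fr\o yshov \cite{froyshov} introduced the scheme of blowing up once, varying the metric only near the surface, and comparing Mu\~noz's relations with a count of shortest vectors in a coset. The idea of reading this count modulo 8 is Scaduto's. Theorem \ref{thm:obs} below is a case of his \cite[Cor.~2.3]{niemeier}, and our variable $u$ corresponds to $-2\varepsilon$ in his notation. The combined use of blow-up and wall-crossing formulas goes back to Kotschick--Lisca \cite{kl} and G\"ottsche \cite{gottsche}.

\medskip
\textbf{Outline.} Section \ref{sec:obs} recalls four standard properties of Donaldson invariants and derives the obstruction from them. Theorems \ref{thm:main} and \ref{thm:g4} are proved in Section \ref{sec:niemeier}. Section \ref{sec:more}, which is not needed for them, treats five more Niemeier lattices.

\section{The obstruction}\label{sec:obs}

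In a definite lattice the \emph{norm} of $z$ is $|z|^2=|z\cdot z|$. Let $L$ be an even positive definite unimodular lattice. Write $\Min(w+2L)$ for the set of vectors of least norm in $w+2L$, and call $w$ \emph{extremal} if it is one of them. For nonzero extremal $w$ put
\[
\eta(L,w)\;=\;\tfrac12\,\#\Min(w+2L).
\]

\begin{theorem}\label{thm:obs}
Let $w\in L$ be extremal.
\begin{itemize}
\item[(i)] If $|w|^2=6$ and $\eta(L,w)$ is odd, then $g_4(L)\geqslant 5$.
\item[(ii)] If $|w|^2=8$ and $\eta(L,w)$ is not divisible by $8$, then $g_4(L)\geqslant 6$.
\end{itemize}
\end{theorem}

\subsection{Donaldson invariants}

Let $X$ be a closed 4-manifold with $b_2^+(X)=1$ and with $H_1(X;\Z)$ finite of odd order $t$. We identify homology with cohomology, so that $H^2(X;\Z/2)=L_X/2L_X$. Fix a component of the positive cone in $L_X\otimes\R$. The \emph{period point} of a metric is the class $\omega$ in this component which is represented by a self-dual harmonic form and has $\omega\cdot\omega=1$.

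Let $\A(X)$ be the symmetric algebra on $L_X\oplus\Z x$, where $L_X$ has degree 1 and the point class $x$ has degree 2. Thus $a^2$ is an element of $\A(X)$, whereas $a\cdot a$ is an intersection number. A class $c\in L_X\setminus 2L_X$ and a generic metric $m$ determine a linear map
\[
D^c_m:\A(X)\longrightarrow\Q,
\]
the Donaldson invariant \cite{dk}, \cite[\S 2]{km}. In degree $d$ it is obtained by evaluating the classes $\mu(\,\cdot\,)=-\frac14p_1/(\,\cdot\,)$ on the moduli space of $SO(3)$ instantons with $w_2\equiv c$ and $p_1=-d-3$. In particular,
\begin{equation}\label{eq:degree}
D^c_m \text{ vanishes in degree $d$ unless } d+3\equiv -c\cdot c \pmod 4.
\end{equation}
Genericity includes the condition that $\omega$ is orthogonal to no element of $c+2L_X$. Since $H^1(X;\Z/2)=0$, this excludes all reducible instantons. If $c\cdot c\not\equiv0\pmod 4$ there are no flat connections either. If $c\cdot c\equiv 0\pmod 4$, the invariant is defined, as usual, by the formula $D^c_m(y)=D^{c+E}_{\hat m}(Ey)$ in (B) below \cite{mm}. We need the following four facts.

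\medskip
\noindent\textbf{(A) Counting} \cite[\S\S 5.2, 9.2]{dk}, \cite[\S 2]{km}. \emph{If $c\cdot c\not\equiv 0\pmod 4$, then $D^c_m$ is an integer on every product of copies of $4x$ and of classes $a\in L_X$ with $a\cdot c$ even.}

\smallskip
Indeed, for such $a$ the class $\mu(a)$ is the first Chern class of a determinant line bundle, and $-4\mu(x)$ is the Pontryagin class of the base point fibration. The invariant is therefore a signed count of points.

\medskip
\noindent\textbf{(B) Blowing up} \cite[Lemma 2.3]{fs}, \cite[\S 2.2]{gottsche}. \emph{Let $\hat X=X\#\cpbar$, with exceptional class $E$, and let $y\in\A(X)$. If $\hat m$ is a generic connected sum metric formed from $m$ with a sufficiently long neck, then}
\[
D^{c+E}_{\hat m}(Ey)=D^c_m(y),\qquad D^{c+E}_{\hat m}(E^3y)=-D^c_m(xy),\qquad D^{c+E}_{\hat m}(E^{j}y)=0\quad(j=0,2,4).
\]

The fundamental group plays no role in this. By a dimension count, the instantons that contribute are obtained by gluing the reducible on $\cpbar$ to instantons on $X$. They form the 2-sphere bundle of the base point fibration, on which $\mu(E)$ has fiber degree one and $\mu(E)^2=-\mu(x)$, and the formulas are integration over the fiber. The case $c\cdot c\equiv 0\pmod 4$ follows from the others by blowing up twice and exchanging the two exceptional classes.

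\medskip
\noindent\textbf{(C) Wall-crossing without bubbles} \cite{kotschick}; see also \cite{don} and \cite[\S\S 4, 6]{froyshov}, where $X$ need not be simply connected. \emph{Let $c\cdot c=-d-3$ be odd. Let $m_0,m_1$ be generic metrics with period points $\omega_0,\omega_1$, joined by a path on which no period point is orthogonal to a class $\xi\in c+2L_X$ with $\xi\cdot\xi>c\cdot c$. Then, for $y$ of degree $d$,}
\[
D^c_{m_1}(y)-D^c_{m_0}(y)\;=\;\pm\, t\sum_\xi(-1)^{(\xi-c)\cdot(\xi-c)/4}\,y(\xi).
\]
\emph{The sum is over $\xi\in c+2L_X$ with $\xi\cdot\xi=c\cdot c$ and $\xi\cdot\omega_0<0<\xi\cdot\omega_1$, and $y(\xi)$ is the result of substituting $\frac12a\cdot\xi$ for each $a\in L_X$ and $-\frac14$ for $x$.}

\smallskip
This is the elementary case of wall-crossing. The hypothesis keeps reducibles out of the moduli spaces of lower energy, so every reducible has link $\mathbb{CP}^d$, and $\pm y(\xi)$ is the value of $\mu(y)$ on the link. The factor $t$ counts the lifts of $\xi$ to $H^2(X;\Z)$.

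\medskip
\noindent\textbf{(D) Mu\~noz's relations} \cite{munoz}. \emph{Let $F\subset X$ be a surface of genus $g\geqslant 1$ with $F\cdot F=0$ and $c\cdot F$ odd. Define $\rho_r\in\Z[F,x]$ by}
\[
\rho_0=1,\qquad\rho_1=F,\qquad \rho_{r+1}=F\rho_r-r^2\bigl(x-2(-1)^r\bigr)\rho_{r-1}.
\]
\emph{If $y$ lies in the ideal $(\rho_g,\rho_{g+1})$, then $D^c_m(y)+D^{c+F}_m(y)=0$ once $m$ is sufficiently stretched along the boundary $F\times S^1$ of a tubular neighborhood of $F$.}

\smallskip
This is Mu\~noz's presentation of $HF^*(F\times S^1;\mathbb{C})$ combined with the gluing formula stated in \cite[\S 3]{munoz}. In the notation of \cite[\S 5]{munoz}, $2^r\rho_r$ is $\zeta_r$ evaluated at $(\alpha,\beta,\gamma)=(2F,-4x,0)$. Multiples of $\gamma$ contribute nothing, because $\gamma$ is a quadratic expression in classes of loops and $H_1(X;\Q)=0$.

\medskip
Facts (A) and (B) give all the integrality that we need.

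\begin{lemma}\label{lem:int}
For any $c\in L_X\setminus 2L_X$ and generic $m$, the invariant $D^c_m$ takes integer values on the subring of $\A(X)$ generated by
\[
4x,\qquad a\quad(a\in L_X,\ a\cdot c\text{ even}),\qquad b^2+x\quad(b\in L_X,\ b\cdot c\text{ odd}).
\]
\end{lemma}

\begin{proof}
As $b^2+x=(2b)^2-(3b^2-x)$, we may take the generators of the third kind to be the elements $3b^2-x$. By (B),
\[
D^c_m\bigl((3b^2-x)y\bigr)=D^{c+E}_{\hat m}\bigl((b+E)^3y\bigr),\qquad D^c_m(y)=D^{c+E}_{\hat m}\bigl((b+E)y\bigr).
\]
If $b\cdot c$ is odd, then $(b+E)\cdot(c+E)$ is even. Also, generators for $(X,c)$ remain generators of the same kind for $(\hat X,c+E)$. Given a monomial in the generators, we can therefore use the first identity to remove its factors of the third kind one at a time. If the resulting class $c$ has square divisible by 4, we use the second identity once; a suitable $b$ exists by unimodularity. Now (A) applies.
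\end{proof}

\subsection{Proof of Theorem \ref{thm:obs}}

Write $|w|^2=6+2k$ with $k\in\{0,1\}$, and suppose that $g_4(L)\leqslant 4+k$. We must show that $2^{2k+1}$ divides $\eta(L,w)$.

Take $(W,\Sigma)$ as in the definition of $g_4(L)$, and add trivial handles to $\Sigma$ until its genus is $4+k$. Reverse the orientation of $W$, and do surgery on loops that avoid $\Sigma$ and form a basis of $H_1(W;\Z)/\mathrm{Tor}$. The surgery changes neither the intersection form nor the torsion of $H_1$. We obtain a manifold $X$ as in the previous subsection, with
\[
L_X=\Z\Sigma\oplus\Lambda,\qquad \Sigma\cdot\Sigma=1,\qquad \Lambda=-(L\oplus\langle1\rangle^n).
\]
We use the component of the positive cone that contains $\Sigma$. The shortest vectors of $w+2\Lambda$ are the elements of $\Min(w+2L)$.

Blow up a point in an open tubular neighborhood $N$ of $\Sigma$ to obtain $\hat X$. Inside the blown-up neighborhood, tube $\Sigma$ to the exceptional sphere to get a surface $F$ of genus $4+k$ in the class $\Sigma-E$. Put
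\[
c=w+E,\qquad u=F^2+x,\qquad y=x^k(24x^2+u^2).
\]
Then $F\cdot F=0$ and $c\cdot F=1$. The element $y$ has degree $d=4+2k$, and $c\cdot c=-d-3$.

\medskip
\noindent\emph{Step 1: two metrics.} Write a period point of $X$ or $\hat X$ as $\omega'+\omega''$, with $\omega''\in\Lambda\otimes\R$ and $\omega'$ orthogonal to $\Lambda$. Note that $\omega'\cdot\omega'\geqslant1$. Give $X\setminus N$ a metric with a cylindrical collar of length $T$. For large $T$ we have
\begin{equation}\label{eq:small}
|\omega''|<\tfrac14
\end{equation}
for every metric on $X$ or $\hat X$ that is close enough to this one over $X\setminus N$. Indeed, the self-dual harmonic forms have $L^2$ norm one. As $T\to\infty$ and the deviation of the metrics tends to zero, any sequence of these forms subconverges on compact sets to an $L^2$ self-dual harmonic form on $X\setminus N$ with an infinite collar. The limit vanishes by \cite[Prop.~4.9]{aps}, because $X\setminus N$ is negative semidefinite. Since $\Lambda$ is spanned by surfaces in $X\setminus N$, it follows that $\omega''\to0$.

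Fix such a $T$. From now on all metrics restrict on $X\setminus N$ to a small convex neighborhood of the chosen one, so that \eqref{eq:small} holds. Let $m$ be a generic metric on $X$, with period point $\omega$. On $\hat X$, let $m_0=\hat m$ be as in (B), let $m_1$ be generic and stretched along $F\times S^1$ as in (D), and join them by the straight path. If both necks are long enough, then for every $z\in\Min(w+2L)$
\begin{equation}\label{eq:signs}
(z+E)\cdot\omega_0\text{ has the sign of }z\cdot\omega\neq0,\qquad\text{and}\qquad (z+E)\cdot\omega_1>0.
\end{equation}
The first assertion holds because $\omega_0\to\omega$ as the connected sum neck grows. For the second, all parallel copies of $F$ in the neck have the same period, so the $L^2$ bound gives $\omega_1\cdot(\Sigma-E)\to0$. Together with $\omega_1\cdot\Sigma>0$ and $(\omega_1\cdot\Sigma)^2-(\omega_1\cdot E)^2\geqslant1$, this forces $\omega_1\cdot E\to+\infty$. Meanwhile $|z\cdot\omega_1|<1$ by \eqref{eq:small}.

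\medskip
\noindent\emph{Step 2: $D^c_{m_0}(y)$ is an integer.} The part of $y$ that is odd in $E$ is $-4x^k\bigl(\Sigma^3E+\Sigma(E^3+xE)\bigr)$. So (B) gives
\[
D^c_{m_0}(y)=-D^w_m(4x^k\Sigma^3).
\]
This is an integer by Lemma \ref{lem:int}, since $k\leqslant1$ and $\Sigma\cdot w=0$.

\medskip
\noindent\emph{Step 3: $D^c_{m_1}(y)$ is an integer.} The recursion in (D) gives $\rho_2=F^2-x-2$, $\rho_3=F^3-5Fx+6F$, and
\begin{align*}
\rho_4&=F^4-14F^2x-12F^2+9(x+2)^2\\
&=24x^2+u^2+4(4x+3)(3-u).
\end{align*}
It also gives $25(x+2)\rho_4=F\rho_5-\rho_6$. Hence, for either value of $k$, the map $D=D^c_{m_1}+D^{c+F}_{m_1}$ vanishes on $(x+2)^k\rho_4$. Now
\[
(x+2)^k\rho_4-y\;=\;\begin{cases}4(4x+3)(3-u)&(k=0),\\ 3(4x)^2+2u^2+(4x+8)(4x+3)(3-u)&(k=1)\end{cases}
\]
lies in $\Z[4x,u]$. Both $c$ and $c+F$ have odd pairing with $F$, so $D$ is integral on this ring by Lemma \ref{lem:int}. Thus $D(y)\in\Z$. Finally $D^{c+F}_{m_1}(y)=0$ by \eqref{eq:degree}, as $(c+F)\cdot(c+F)=c\cdot c+2$.

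\medskip
\noindent\emph{Step 4: the difference.} Suppose that $\xi\in c+2L_{\hat X}$ satisfies $\xi\cdot\xi\geqslant c\cdot c$ and is orthogonal to a period point $\omega'+\omega''$ on the path. Write $\xi=v+z$, where $z\in w+2\Lambda$ and $v=p\Sigma+qE$ with $p$ even and $q$ odd. Then $v\cdot v$ is odd, and
\[
|w|^2\;\leqslant\;|z|^2\;\leqslant\;|w|^2+1+v\cdot v.
\]
If $v\cdot v\geqslant1$, then $|z|^2\leqslant 10\,v\cdot v$. The reverse Cauchy--Schwarz inequality in the plane spanned by $\Sigma$ and $E$, together with \eqref{eq:small}, then gives
\[
(v\cdot\omega')^2\;\geqslant\; v\cdot v\;>\;\tfrac1{16}|z|^2\;\geqslant\;(z\cdot\omega'')^2,
\]
contradicting orthogonality. So $v\cdot v=-1$, whence $v=\pm E$ and $|z|^2=|w|^2$. In other words, up to sign $\xi$ is $z+E$ with $z\in\Min(w+2L)$. In particular $\xi\cdot\xi=c\cdot c$, and (C) applies.

By \eqref{eq:signs}, the sum in (C) has exactly one term $\xi=z+E$ for each pair $\pm z$ in $\Min(w+2L)$. Its sign is $+1$, because $(\xi-c)/2=(z-w)/2$ lies in the even lattice $-L$. Since $F\cdot\xi=1$, we have $u(\xi)=\frac14-\frac14=0$, and so $y(\xi)=24(-\frac14)^{k+2}$. Therefore
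\[
D^c_{m_1}(y)-D^c_{m_0}(y)\;=\;\pm\,\frac{3\,t\,\eta(L,w)}{2^{2k+1}}.
\]
The left side is an integer and $3t$ is odd, so $2^{2k+1}$ divides $\eta(L,w)$. \qed

\section{Two Niemeier lattices}\label{sec:niemeier}

For each of the two lattices we exhibit an extremal vector, and recall the known plumbing that realizes the lattice (cf.\ \cite[\S 3]{niemeier}). Superscripts in a vector denote repeated entries, and $e_i$ are the standard basis vectors.

We use that $S^3_1(T_{p,q})$ is the Brieskorn sphere $\Sigma(p,q,pq-1)$ with reversed orientation. It bounds the simply connected, positive definite, star-shaped plumbing determined by its Seifert invariants. The plumbing lattice is unimodular and its graph is a tree. To identify it with a Niemeier lattice $L$, it is therefore enough to find 24 vectors in $L$ with the right norms, whose pairings are $\pm1$ along edges and $0$ otherwise.

\subsection{The lattice $D_{24}$}

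This lattice consists of the vectors in $\Z^{24}\cup(\Z+\frac12)^{24}$ whose coordinate sum is even. Let $w=(\frac12,\dots,\frac12)$, of norm 6. Every $z\in w+2D_{24}$ has all its coordinates in $\Z+\frac12$, so $|z|^2\geqslant6$. If equality holds, the coordinates of the lattice vector $(w-z)/2$ lie in $\{0,\frac12\}$. They are then all equal, and $z=\pm w$. Thus $w$ is extremal and $\eta(D_{24},w)=1$. Theorem \ref{thm:obs}(i) gives $g_4(D_{24})\geqslant5$.

Since $2-\frac12-\frac6{11}-\frac{20}{21}=\frac1{2\cdot11\cdot21}$, the plumbing for $S^3_1(T_{2,11})$ has a central vertex of weight 2 and legs with weights $(2)$, $(2,6)$ and $(2^{20})$. It is realized by $w$, $e_1+e_2$ and $e_i-e_{i+1}$ for $1\leqslant i\leqslant22$, with central vertex $e_2-e_3$. Hence $D_{24}\in\mathscr{E}_{24}(S^3_1(T_{2,11}))$.

\subsection{The lattice $A_{24}$}

Let $v\mapsto\bar v$ be the orthogonal projection of $\R^{25}$ along $(1^{25})$. The lattice $A_{24}$ consists of the $\bar v$ for which $v\in\Z^{25}$ has coordinate sum divisible by 5. Adding multiples of $(1^{25})$, we see that each element has a unique representative with $|\sum v_i|\leqslant10$, and for this representative
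\[
|\bar v|^2\;=\;\sum v_i^2-\tfrac1{25}\Bigl(\sum v_i\Bigr)^2\;\geqslant\;\sum v_i^2-4.
\]
Let $w=\bar v_0$ with $v_0=(1^{11},-1,0^{13})$, so that $|w|^2=8$. If $\bar v\in w+2A_{24}$, then $v$ is congruent modulo 2 to $(1^{12},0^{13})$ or to $(0^{12},1^{13})$. It has at least twelve odd coordinates, and so $|\bar v|^2\geqslant8$. Equality requires the first twelve coordinates to be $\pm1$, the others to be $0$, and the sum to be $\pm10$. There are 24 such vectors $v$. All of them give elements of $w+2A_{24}$, since $(v-v_0)/2$ is integral with coordinate sum $0$ or $-10$. Thus $w$ is extremal and $\eta(A_{24},w)=12$. Theorem \ref{thm:obs}(ii) gives $g_4(A_{24})\geqslant6$.

Since $2-\frac14-\frac45-\frac{18}{19}=\frac1{4\cdot5\cdot19}$, the plumbing for $S^3_1(T_{4,5})$ has a central vertex of weight 2 and legs with weights $(4)$, $(2^4)$ and $(2^{18})$. It is realized by $\bar e_1+\dots+\bar e_5$ and $e_i-e_{i+1}$ for $1\leqslant i\leqslant23$, with central vertex $e_5-e_6$. Hence $A_{24}\in\mathscr{E}_{24}(S^3_1(T_{4,5}))$.

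\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:g4}]
The knots $T_{2,11}$ and $T_{4,5}$ have Seifert surfaces of genus 5 and 6. By \eqref{eq:slice}, the two plumbings show that $g_4(D_{24})\leqslant5$ and $g_4(A_{24})\leqslant6$. With the lower bounds above, this proves Theorem \ref{thm:g4}. As $g_4(A_{24})>5$, \eqref{eq:slice} also shows that $A_{24}\notin\mathscr{E}_{24}(S^3_1(T_{2,11}))$, which completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Further examples}\label{sec:more}

It is also shown in \cite{niemeier} that $g_4(A_{12}^2)\geqslant6$. What this lattice shares with $A_{24}$ is an odd Coxeter number. Recall that a Niemeier lattice with Coxeter number $h$ has $24h$ roots, that is, vectors of norm 2 \cite[Ch.~16]{cs}. We use Borcherds' formula \cite[Ch.~17]{cs}: an odd positive definite unimodular lattice of rank 24 with no vectors of norm 1 has $8(h+h'-2)$ roots, where $h$ and $h'$ are the Coxeter numbers of the two Niemeier lattices containing its even sublattice.

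\begin{prop}
Each of the Niemeier lattices $A_{24}$, $A_{12}^2$, $A_8^3$, $A_6^4$, $A_4^6$ and $A_2^{12}$ has $g_4\geqslant6$. So none of them lies in $\mathscr{E}_{24}(S^3_1(K))$ when $g_4(K)\leqslant5$.
\end{prop}

\begin{proof}
Let $L$ be one of these lattices. Its Coxeter number $h$ is $25$, $13$, $9$, $7$, $5$ or $3$. Let $w$ be a sum of four roots having disjoint supports in the usual coordinates. Then $|w|^2=8$, and $|w\cdot r|\leqslant2$ for every root $r$. If some $z\in w+2L$ had $|z|^2<8$, the norms of the nonzero vectors $(w\pm z)/2$ would sum to less than 8. One of them would be a root $r$, and then $|z|^2=|w-2r|^2\geqslant8$, a contradiction. So $w$ is extremal.

Let $L_0$ and $L_1$ be the sets of vectors in $L$ having even and odd pairing with $w$. Norms are even on $\frac w2+L_0$ and odd on $\frac w2+L_1$, and by extremality they are at least 2 on both. Hence $L'=L_0\cup(\frac w2+L_0)$ is a Niemeier lattice, say with Coxeter number $h'$, and $L_0\cup(\frac w2+L_1)$ is an odd unimodular lattice with no vectors of norm 1 and with even sublattice $L_0$. The roots of $L'$ outside $L_0$ are the halves of the elements of $\Min(w+2L)$. Therefore
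\[
2\eta(L,w)=24h'-8(h+h'-2).
\]
So $\eta(L,w)\equiv4\pmod 8$, and Theorem \ref{thm:obs}(ii) applies.
\end{proof}

\end{document}
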